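\documentclass[reqno,a4paper]{amsart}
\usepackage{fullpage,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\KZ}{\mathrm{KZ}}
\newcommand{\LK}{\mathrm{L}}

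\begin{document}

\title{Quantum symmetric pairs and cyclotomic Knizhnik--Zamolodchikov equations at resonant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be an involution of a compact simple Lie algebra. De Commer, Neshveyev, Tuset and Yamashita conjectured that for $0<q<1$ the $2$-cyclotomic KZ-equations and Letzter's coideal define equivalent twist-braided module categories, and they proved this in rank one. We establish such an equivalence, in every rank, for the categories generated by the trivial representation when $\hbar$ is rational. Here the associators have poles, the tensor categories are in general not semisimple, and $q=e^{\pi i\hbar}$ is a root of unity, of even or odd order. The result holds at every negative level at which the Kazhdan--Lusztig equivalence is available, and it determines the monodromy of the resonant equations on invariants. The main tool is a positivity property of the equations which comes from the noncompact dual of the symmetric space.
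\end{abstract}

\maketitle

\section*{Introduction}

The representation category of a simple Lie algebra $\g$ can be deformed analytically, by the \emph{Knizhnik--Zamolodchikov equations} with parameter $\hbar$, or algebraically, by the quantum group with parameter $q=e^{\pi i\hbar}$. Drinfeld identified the two deformations for formal $\hbar$. For rational $\hbar$ the equations are \emph{resonant} and the associator has poles. Kazhdan and Lusztig \cite{KL} showed that the comparison nevertheless survives: the analytic category has a limit consisting of modules over the affine Lie algebra, and this limit is equivalent to the representation category of Lusztig's quantum group at a root of unity.

A symmetric pair $\kk\subset\mathfrak u$, with $\mathfrak u$ the compact form of $\g$, gives module categories over both deformations. One comes from the \emph{$2$-cyclotomic KZ-equations} \cite{En}, the other from Letzter's coideal \cite{Le1} and its universal $K$-matrix \cite{BK,Ko}. De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY1} conjectured that for $0<q<1$ these categories, and a third one attached to a Vogan diagram, are equivalent. They proved this for $\mathfrak{su}_2$, and in \cite{DNTY2} they compared the first two categories in every rank for formal $\hbar$. At roots of unity, the quantized coordinate ring $\cO_q(K\backslash G)$ of the symmetric space is studied in \cite{SZ}, see also \cite{BS} for its integral form, and related semisimple module categories were constructed in type A by Wenzl \cite{We}.

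Our aim is to carry out the comparison at the poles of the associator, about which the formal theorem gives no information. Let $\hbar>0$, and let $F$ be the Kazhdan--Lusztig equivalence at the shifted level $-1/\hbar$. The involution defines a subalgebra $\LL$ of the affine Lie algebra, a generalized Onsager algebra. We prove in Theorem~\ref{main} that
\[
\Hom_\LL(M,\C)\cong\Hom_{U_q}\bigl(F(M),\cO_q(K\backslash G)\bigr)
\]
for every module $M$ in the Kazhdan--Lusztig category. When $M$ is a fusion product of Weyl modules, the left side is a space of solutions of the cyclotomic KZ-equations. The isomorphism respects products and takes the monodromy around the origin to the $K$-matrix, so it gives an equivalence of ribbon twist-braided module categories. There is no condition on the symmetric pair, and none on $\hbar$ beyond that of \cite{KL}. In particular $q^2$ may have even order, where the analogous statement for the full abelian categories of modules is false (Remark~\ref{false}).

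The proof compares two integral forms of one algebra over the field of Laurent series at the resonant point. They agree once we know that two families of connection coefficients do not vanish. We do not compute these coefficients. Instead we show that, along a real interval and along an arc of the unit circle, the equations preserve convex cones attached to the noncompact real form, and we argue as in Perron--Frobenius theory. The emphasis on Cartan components is taken from \cite{KL}. The use of $K$-matrices to produce the spherical weights $\lambda-\Theta\lambda$ is taken from De Commer and Matassa \cite{DM}. We do not treat the Vogan category, nor the components which do not contain the trivial representation.

\smallskip
The paper is organized as follows. Section~\ref{s1} describes module categories with a generating object, and Section~\ref{s2} collects facts on symmetric pairs. In Section~\ref{s3} we construct the two categories at a resonant parameter. The main theorem is stated in Section~\ref{s4}. Section~\ref{s5} contains the positivity argument, and Section~\ref{s6} completes the proof. In the Appendix we move the formal theorem of \cite{DNTY2} to a punctured formal neighbourhood of the resonant point.

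\subsection*{Conventions}
For quantum groups, coideals and twist-braids we follow \cite{DNTY1}, but our categories need not be semisimple and carry no $*$-structure. Short roots have square length $2$. We write $V_\lambda$ for the simple $\g$-module of highest weight $\lambda\in P^+$, and $\xi_\lambda$ for a highest weight vector, classical or quantum. We put $C(\lambda)=(\lambda,\lambda+2\rho)$ and $\hgt\lambda=(\lambda,2\rho^\vee)$.

\section{Twist-braided module categories with a generating object}\label{s1}

Let $\mathcal C$ be a rigid braided tensor category with a braided autoequivalence $\sigma$. Let $\mathcal D$ be a ribbon $\sigma$-braided right module category over $\mathcal C$, with braid $\eta_{Y,M}\colon Y\odot\sigma(M)\to Y\odot M$, see \cite[Section 1]{DNTY1}. For an object $X$, let $\mathcal D_X$ be the idempotent completion of the full subcategory with objects $X\odot M$. The contravariant functor
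\[
H(M)=\Hom(X\odot M,X)
\]
has a \emph{unit} $\mathrm{id}_X\in H(\mathbf 1)$, a \emph{product} and an invertible \emph{twist}:
\begin{align*}
H(M)\otimes H(M')&\to H(M\otimes M'),&\varphi\cdot\varphi'&=\varphi'\circ(\varphi\odot M'),\\
H(M\otimes M')&\to H(\sigma(M)\otimes M'),&\tw(\varphi)&=\varphi\circ(\eta_{X,M}\odot M').
\end{align*}
We denote by $k_M\in H(\sigma(M)\otimes M^*)$ the twist of the evaluation $M\otimes M^*\to\mathbf 1$.

\begin{Lem}\label{recon}
The twist-braided module category $\mathcal D_X$ is determined by $H$ with its unit, product and twist.
\end{Lem}

\begin{proof}
By rigidity, $\Hom(X\odot M,X\odot M')=H(M\otimes M'^*)$. Composition is the product followed by pull-back along a coevaluation. The action of $\mathcal C$ on morphisms is given by pull-backs along morphisms of $\mathcal C$. Finally $\eta_{X,M}$ corresponds to $k_M$, and the octagon equation determines $\eta_{X\odot M',M}$.
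\end{proof}

Now let $R$ be a complete discrete valuation ring with fraction field $\F$. Suppose that $\mathcal C$ is obtained by extending scalars in a rigid braided category $\mathcal T_R$ over $R$, which is preserved by $\sigma$. By a \emph{lattice} in $H$ we mean a family of $R$-lattices $H_R(M)\subset H(M)$, natural in $M\in\mathcal T_R$, which contains the unit and is stable under the product and under $\tw^{\pm1}$. By the proof of the lemma it defines an $R$-linear module subcategory containing $\eta^{\pm1}$. Reducing modulo the maximal ideal and completing with respect to idempotents, we get a ribbon $\sigma$-braided module category over the reduction of $\mathcal T_R$. We call it the \emph{specialization} defined by $H_R$.

\section{Symmetric pairs and spherical weights}\label{s2}

Let $\mathfrak u$ be a compact simple Lie algebra, $\g=\mathfrak u^\C$, and let $G$ be the simply connected group of $\g$. Let $\theta$ be an involution in Satake form, with set of black vertices $I_\bullet$, diagram involution $\tau$ and eigenspace decomposition $\mathfrak u=\kk\oplus\mm$. It acts on weights by $\Theta=-w_\bullet\tau$, where $w_\bullet$ is the longest element of the Weyl group of $I_\bullet$. Recall that $\Theta$ fixes the black simple roots, that $-\Theta\alpha_r$ is a positive root for white $r$, and that $(1-\Theta)\tau=\tau(1-\Theta)=1-\Theta$.

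Put $\Lambda=(1-\Theta)P$ and $\Lambda^+=\Lambda\cap P^+$. By the Cartan--Helgason theorem \cite[Theorem V.4.1]{He}, $V_\lambda$ has a nonzero $\kk$-invariant functional exactly when $\lambda\in\Lambda^+$. This functional is unique up to a scalar and does not vanish on $\xi_\lambda$. We write $\varphi^0_\lambda$ for the one with $\varphi^0_\lambda(\xi_\lambda)=1$. We also need the subgroup
\[
\Lambda_0=\{\lambda+\tau\lambda\mid\lambda\in P,\ (\lambda,\alpha_r)=0\text{ for }r\in I_\bullet\}.
\]
We have $2\Lambda\subset\Lambda_0\subset\Lambda$, and the elements of $\Lambda_0^+=\Lambda_0\cap P^+$ come from dominant $\lambda$.

Let $K\subset G_0$ be the connected subgroups of $G$ with Lie algebras $\kk\subset\g_0=\kk\oplus i\mm$. The Iwasawa decomposition gives
\begin{equation}\label{iwasawa}
G_0\,\xi_\lambda\subset\R_{>0}\,K\xi_\lambda .
\end{equation}
Choose orthonormal bases $(X_a)$ of $\kk$ and $(Y_b)$ of $i\mm$, and put
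\[
t^\kk=-\sum_a X_a\otimes X_a,\qquad t^\mm=\sum_b Y_b\otimes Y_b,\qquad C^\kk=-\sum_a X_a^2,\qquad C^\mm=\sum_b Y_b^2 .
\]
Then $t=t^\kk+t^\mm$ is the invariant tensor of $\g$. We write $t^\theta=t^\kk-t^\mm$.

\section{Two constructions of twist-braided module categories at a resonant parameter}\label{s3}

Fix a real number $\hbar_0>0$, and put
\[
\varpi=\hbar-\hbar_0,\qquad R=\C[[\varpi]],\qquad\F=\C((\varpi)),\qquad v=e^{\pi i\hbar}\in R,\qquad q=e^{\pi i\hbar_0}.
\]
\emph{Reduction} means reduction modulo $\varpi$. An element of a free $R$-module is \emph{primitive} if its reduction is nonzero.

\subsection{The tensor categories}

Let $U_R$ be Lusztig's quantum group with divided powers over $R$, with parameter $v$. Let $U_\F$ and $U_q$ be its generic fibre and its reduction. All modules are graded by $P$. We write $\Delta(\lambda)\subset\nabla(\lambda)$ for the Weyl and dual Weyl modules over $R$, and $T(\lambda)$ for the indecomposable tilting module. We use the following standard facts, see \cite{AP} and \cite[Chapters 23, 25 and 31]{Lu1}.
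\begin{itemize}
\item Tilting $U_q$-modules and their morphisms lift to $R$. There are enough projective $U_q$-modules; they are tilting and their lifts are projective.
\item $\Delta(\lambda)$ is a submodule of $T(\lambda)$ containing $\xi_\lambda$. The canonical maps $T(\lambda)\to\nabla(\lambda)$ and $\nabla(\lambda)\otimes\nabla(\mu)\to\nabla(\lambda+\mu)$ are onto.
\item Every module with a Weyl filtration is a quotient of a finite sum of modules $\Delta(\lambda)\otimes\Delta(\mu)$.
\end{itemize}

Let $\hat\g$ be the central extension of $\g((u))$. We consider its modules of shifted level $\kappa=-1/\hbar\in R$. Let $\V_\lambda$ be the Weyl module induced from $V_\lambda\otimes R$, which we call its \emph{top}. The Sugawara operator $L_0$ acts on the top by $-\hbar C(\lambda)/2$. Let $\cW$ be the category of modules over $R$ with a finite filtration by Weyl modules. Each $M\in\cW$ is a direct sum of free $R$-modules $M_d$ of finite rank, $d\in\R$, such that $L_0-d$ is nilpotent on the reduction of $M_d$. Let $\cO$ be the Kazhdan--Lusztig category at $\hbar=\hbar_0$.

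\begin{Theorem}[Kazhdan--Lusztig \cite{KL}, and \cite{Lu2} if $\g$ is not simply laced]\label{KL}
Assume that the level $-1/\hbar_0$ is good in the sense of \cite[Part IV]{KL}.
\begin{enumerate}
\item[(a)] $(\cW,\boxtimes)$ and $(\cO,\boxtimes)$ are braided tensor categories, and reduction is a braided functor. Induction identifies Drinfeld's category $\Rep_\hbar(\g)$ over $\F$ with $\cW\otimes\F$.
\item[(b)] For $M=\V_{\lambda_1}\boxtimes\dots\boxtimes\V_{\lambda_n}$ and $z_1<\dots<z_n$ there is an intertwining map
\[
\iota_z\colon\V_{\lambda_1}\otimes\dots\otimes\V_{\lambda_n}\to\prod_dM_d,
\]
each of whose components is onto. It commutes with the $\g$-valued rational functions of $u$ with poles in $\{z_1,\dots,z_n,\infty\}$, which are expanded at the $z_i$ on the left and at $\infty$ on the right. Moreover
\[
\partial_{z_i}\iota_z=\iota_zL_{-1}^{(i)},\qquad\iota_{sz}=s^{L_0}\iota_z(s^{-L_0})^{\otimes n}\quad(s>0).
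\]
If $f\colon V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}\to V_\nu$ is a morphism in $\Rep_\hbar(\g)$, the component of $f\iota_z$ between the tops is the solution of the KZ-equations of type A with asymptotics $f$.
\item[(c)] There is a braided equivalence $F$ of exact categories from $\cW$ to the category of $U_R$-modules with a Weyl filtration, with $F(\V_\lambda)=\Delta(\lambda)$. It reduces to a braided equivalence from $\cO$ to the category of finite dimensional $U_q$-modules.
\end{enumerate}
\end{Theorem}

The hypothesis holds for all irrational $\hbar_0$ and for all rational $\hbar_0$ below a bound depending on $\g$, whatever the parity of the denominator. We assume it from now on. Part (b) is the construction of $\boxtimes$ as a completion of the ordinary tensor product, see also \cite{Zh}. In \cite[Part IV]{KL} the functor $F$ is constructed over $R$ and its reduction is shown to be an equivalence. The statement over $R$ follows from Nakayama's lemma, applied to morphisms between lifts of projective objects.

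\subsection{Module categories from cyclotomic KZ-equations}

The associator of the ribbon $\theta$-braided module category $\Rep_\hbar(\kk)$ of \cite[Section 3.2]{DNTY1} is meromorphic in $\hbar$, so this category is defined over $\F$. Let $H^\KZ_\F$ be the functor attached to its trivial object. Morphisms to the trivial object are governed by the transposed cyclotomic KZ-equations
\begin{equation}\label{kz}
\frac{\partial\Psi}{\partial w_i}=-\hbar\,\Psi\circ\Bigl(\frac{C^\kk_i}{w_i}+\sum_{j\ne i}\Bigl(\frac{t_{ij}}{w_i-w_j}+\frac{t^\theta_{ij}}{w_i+w_j}\Bigr)\Bigr).
\end{equation}
Here $0<w_1<\dots<w_n$, and $\Psi(w)$ is a $\kk$-invariant functional on $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. By the definition of the associators \cite{En,DNTY1}, the space $H^\KZ_\F(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n})$ is the space of solutions over $\F$, and its structure is as follows.
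\begin{enumerate}
\item[(S1)] For $f$ as in Theorem~\ref{KL}(b), the leading term of $\varphi^0_\nu\circ f$ as all $w_i$ tend to $1$ is $\varphi_\nu^0$ composed with the solution of type A attached to $f$.
\item[(S2)] The value of $\Psi\cdot\Psi'$ at $(sw',w'')$ is a power series in $s$ with constant term $\Psi(w')\otimes\Psi'(w'')$.
\item[(S3)] The twist is analytic continuation along the rotation of the first group of variables by the angle $\pi$. The braiding is analytic continuation along an exchange of variables.
\end{enumerate}
Call a solution \emph{regular} if it involves no negative powers of $\varpi$. The regular solutions form a lattice, whose reduction is the space of solutions of \eqref{kz} at $\hbar=\hbar_0$.

Let $\LL$ be the Lie algebra of rational functions $f\colon\mathbb P^1\to\g$ which are regular outside $\pm1$ and satisfy $f(-w)=\theta f(w)$. Embed it in $\g((u))$ by $u=w-1$. The residues of $(df,f')$ at $1$ and $-1$ are equal and have sum zero, for $f,f'\in\LL$. Hence $\LL$ is a subalgebra of $\hat\g$. Put
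\[
H^\KZ_R(M)=\Hom_\LL(M,R)\quad(M\in\cW),\qquad H^\KZ(M)=\Hom_\LL(M,\C)\quad(M\in\cO).
\]
These are spaces of twisted conformal blocks in the sense of \cite{FS}.

\begin{Lem}\label{exact}
The functor $H^\KZ_R$ is exact. The module $H_R^\KZ(M)$ is a lattice in $H^\KZ_\F(M)$, and its reduction is $H^\KZ(M/\varpi M)$. If $p\colon M'\to M$ is onto and $\varphi\in H^\KZ_\F(M)$ satisfies $\varphi p\in H^\KZ_R(M')$, then $\varphi\in H^\KZ_R(M)$.
\end{Lem}

\begin{proof}
We have $\g((u))=\LL+\g[[u]]$ and $\LL\cap\g[[u]]=\kk^\C$. So the $\LL$-coinvariants of $\V_\lambda$ are the $\kk$-coinvariants of its top. This identifies $\Hom_\LL(M,\F)$ with $H^\KZ_\F(M)$. Since coinvariants are right exact, $M_\LL$ is generated by $\dim H^\KZ_\F(M)$ elements. This number is its rank, so $M_\LL$ is free. Comparison of ranks now gives exactness. The remaining claims follow at once.
\end{proof}

\begin{Prop}\label{regular}
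For $M=\V_{\lambda_1}\boxtimes\dots\boxtimes\V_{\lambda_n}$, the lattice $H^\KZ_R(M)$ consists of the regular solutions of \eqref{kz}.
\end{Prop}

\begin{proof}
Let $\varphi\in H^\KZ_R(M)$. Put $w_i=1+sz_i$, and for $y\in\bigotimes_i\V_{\lambda_i}$ define
\begin{equation}\label{series}
\Psi(y)=\sum_d\varphi\bigl((\iota_{sz}y)_d\bigr).
\end{equation}
Modulo any power of $\varpi$, this is a formal series in increasing powers of $s$ whose coefficients are polynomials in $\log s$.

For $x\in\g$ and $j\ge1$ consider
\[
f=x\,(w-w_i)^{-j}+\theta(x)\,(-w-w_i)^{-j},
\]
acting on $y$ through its expansions at $w_1,\dots,w_n$. Its Taylor expansion in $s$ has the form $\sum_ms^mf_m$ with $f_m\in\LL$. Expand the second summand of $f$ in powers of $u$ and $s$, and apply the intertwining property of $\iota_{sz}$ term by term. Each power of $s$ receives finitely many contributions, and we obtain
\begin{equation}\label{inv}
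\Psi(fy)=\sum_{m,d}s^m\varphi\bigl(f_m(\iota_{sz}y)_d\bigr)=0 .
\end{equation}

On the top of a Weyl module, $L_{-1}=\kappa^{-1}\sum_a(x_au^{-1})x^a$ for dual bases $(x_a)$, $(x^a)$ of $\g$. So \eqref{inv} with $j=1$ shows that the restriction of $\Psi$ to the tops satisfies \eqref{kz}, with $C_i^\kk$ replaced by $\frac12(C^\kk_i-C^\mm_i)=C_i^\kk-\frac12C(\lambda_i)$. After multiplication by $\prod_iw_i^{-\hbar C(\lambda_i)/2}$ it satisfies \eqref{kz} itself. The singularity at $s=0$ is regular, so the series converges modulo every power of $\varpi$. We have thus obtained a regular solution. By (S1) and Theorem~\ref{KL}(b), it is the solution corresponding to $\varphi$.

It remains to show that this solution is primitive if $\varphi$ is. Suppose that the reduction of $\Psi$ vanishes on the tops. By \eqref{inv} and induction on the degree of $y$, it vanishes on all $y$. For homogeneous $y$, different $d$ contribute different powers of $s$ to \eqref{series}. Hence $\varphi((\iota_zy)_d)\in\varpi R$ for all $y$ and $d$. The components of $\iota_z$ are onto, so $\varphi$ is divisible by $\varpi$.
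\end{proof}

\begin{Cor}\label{lattice}
The lattices $H^\KZ_R(M)$, $M\in\cW$, contain the unit and are stable under the product and under $\tw^{\pm1}$.
\end{Cor}

\begin{proof}
The claim about the unit is clear. By the last statement of Lemma~\ref{exact} it suffices to treat products of Weyl modules, so we may work with regular solutions. Analytic continuation preserves regularity, which settles the twist. In (S2), the equation in the variable $s$ has residue $-\hbar C'$ at $s=0$, where $C'$ is the action of $C^\kk$ on the tensor product of the first group of modules. The $j$-th coefficient of the power series is obtained from the earlier ones by inverting $j+\hbar C'$. As $C'\ge0$ and $\hbar_0>0$, this operator is invertible over $R$ for $j\geq1$.
\end{proof}

\begin{Def}
We denote by $\Rep_{\hbar_0}(\kk;\mathbf 1)$ the specialization defined by $H_R^\KZ$. It is a ribbon $\theta$-braided module category over the tilting objects of $\cO$.
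\end{Def}

For irrational $\hbar_0$ this is the part of $\Rep_{\hbar_0}(\kk)$ generated by the trivial representation.

\subsection{Module categories from coideals}

Let $B\subset U_\F$ be the no-parameter coideal of \cite[Section 3.3]{DNTY1}, and put $\sigma=\tau\tau_0$, where $\tau_0=-w_0$. The $B$-modules form a ribbon $\sigma$-braided module category. For the functor $H^\LK_\F$ attached to the counit, $H^\LK_\F(M)$ is the space of $B$-invariant functionals on $M\otimes\F$. The product is $\varphi\otimes\varphi'$. The twist is $\varphi\circ(\mathscr K\otimes1)$, where $\mathscr K\colon\sigma(M)\to M$ is the $K$-matrix.

By \cite{BK}, $\mathscr K$ is the product of three factors: the quasi $K$-matrix $\Upsilon$, an operator acting on each weight space by a unit of $R$, and Lusztig's operator $T_{w_\bullet}^{-1}T_{w_0}^{-1}$. Here $\Upsilon$ is $1$ plus terms of positive weight. The last two factors together map the weight space $\mu$ of $\sigma(M)$ isomorphically onto the weight space $\Theta\mu$ of $M$.

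The components of $\Upsilon$ lie in $U_R$. This is \cite[Theorem 5.3]{BW} for the parameters used there, and these are conjugate to ours under the torus over $R$ unless the pair is of C-type in the sense of \cite[Appendix C]{DNTY1}. For C-type we use that $\Upsilon$ is a product of quasi $K$-matrices of rank one, transformed by Lusztig's automorphisms and by rescalings by units \cite{DK,WZ}. The only factors not covered by \cite{BW} have type AIV. They are products of two $q$-exponentials of root vectors \cite[Section 3]{DK}, hence integral.

Thus $\mathscr K^{\pm1}$ preserves $U_R$-lattices. The $R$-valued invariant functionals $H^\LK_R(M)\subset H^\LK_\F(M)$ therefore form a lattice in the sense of Section~\ref{s1}.

\begin{Def}
We denote by $\Rep^\theta_q(\kk;\mathbf 1)$ the specialization defined by $H^\LK_R$. It is a ribbon $\sigma$-braided module category over the tilting $U_q$-modules.
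\end{Def}

Write $c_{\varphi,x}$ for the matrix coefficient $a\mapsto\varphi(ax)$. Let $O_\F=\bigoplus_{\nu\in P^+}O(\nu)$ be the algebra of matrix coefficients of $U_\F$, and let $O\subset O_\F$ be Lusztig's integral form. The $c_{\varphi,x}$ with $B$-invariant $\varphi$ span a subalgebra $A_\F$. Put
\[
A=A_\F\cap O,\qquad\cO_q(K\backslash G)=A/\varpi A .
\]
Sending $\varphi$ to the map $x\mapsto c_{\varphi,x}$ identifies $H^\LK_R(M)$ with $\Hom_{U_R}(M,A)$. For a finite dimensional $U_q$-module $M$ we put $H^\LK(M)=\Hom_{U_q}(M,\cO_q(K\backslash G))$.

On projective objects, $H^\KZ$ and $H^\LK$ are the reductions of $H^\KZ_R$ and $H^\LK_R$. Both functors turn cokernels into kernels. So their products and twists extend uniquely, by projective presentations, to all objects.

\section{Statement of the main theorem}\label{s4}

\begin{Theorem}\label{main}
Let $\theta$ be an involution of a compact simple Lie algebra $\mathfrak u$, and let $\hbar_0>0$ be as in Theorem~\ref{KL}. There are a monoidal isomorphism $F\theta\cong\sigma F$ and isomorphisms
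\[
\Hom_\LL(M,\C)\cong\Hom_{U_q}\bigl(F(M),\cO_q(K\backslash G)\bigr),
\]
natural in $M\in\cO$, which preserve units, products and twists. Moreover,
\[
\Rep_{\hbar_0}(\kk;\mathbf 1)\cong\Rep_q^\theta(\kk;\mathbf 1)
\]
as ribbon twist-braided module categories, by an equivalence which preserves the generating objects.
\end{Theorem}

Together with Proposition~\ref{regular} and (S3), this gives a Kohno--Drinfeld theorem for the resonant equations.

\begin{Cor}
The space of solutions of \eqref{kz} at $\hbar=\hbar_0$ is isomorphic to
\[
\Hom_{U_q}\bigl(\Delta_q(\lambda_1)\otimes\dots\otimes\Delta_q(\lambda_n),\cO_q(K\backslash G)\bigr),
\]
where $\Delta_q(\lambda)$ is the Weyl module of $U_q$. The monodromy exchanging $w_i$ and $w_{i+1}$ corresponds to the $R$-matrix, and the monodromy from $w_1$ to $-w_1$ corresponds to the $K$-matrix.
\end{Cor}

The system \eqref{kz} for $-\hbar_0$ and the modules $V_{\lambda_i}^*$ is dual to this one, so its monodromy is determined as well.

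\begin{Rem}\label{false}
The theorem cannot be extended to an equivalence between all finite length modules over the twisted affine Lie algebra and modules over the coideal. Let $\g=\mathfrak{sl}_2$, realize $\kk^\C$ as $\C h$, and let $1/\hbar_0$ be an even integer. The level $k=-1/\hbar_0-2$ is then even, and $[f_{1/2},e_{-1/2}]=k/2-h$ in the twisted affine algebra. For an integer $m\le k/2$, the module induced from the character $h\mapsto m$ has the singular vector $e_{-1/2}^{k/2-m+1}\otimes1$. So it is indecomposable and has two non-isomorphic composition factors. But $B$ is commutative in this case, and no specialization of it has such a module.
\end{Rem}

\section{Positivity of connection coefficients}\label{s5}

In this section $\hbar$ is a positive real number and $\lambda,\mu\in\Lambda^+$. Let $E$ be the space of $\kk$-invariant functionals on $V_\lambda\otimes V_\mu$. Operators commuting with $\kk$ act on $E$ from the right, and on $E$ we have
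\begin{equation}\label{onE}
t^\kk=-C_1^\kk,\qquad 2t=\sum_b(Y_b\otimes1+1\otimes Y_b)^2-C(\lambda)-C(\mu).
\end{equation}
Solutions of \eqref{kz} for $n=2$ depend only on $w=w_1/w_2$. Using $t^\theta=2t^\kk-t$, we can write the equation as
\begin{equation}\label{interval}
\frac{d\Psi}{dw}=\hbar\,\Psi\Bigl(-\frac{1-w}{w(1+w)}\,C_1^\kk+\frac2{1-w^2}\,t\Bigr).
\end{equation}
On either of the arcs $w=e^{\pm i\vartheta}$, $0<\vartheta<\pi$, it becomes
\begin{equation}\label{arc}
-\frac{d\Psi}{d\vartheta}=\frac\hbar2\,\Psi\Bigl(\cot\frac\vartheta2\;t-\tan\frac\vartheta2\;t^\theta\Bigr).
\end{equation}

Let $w$ tend to $1$ along $(0,1)$ or along one of the arcs. The residue of the equation at $w=1$ is $-\hbar t$. The largest eigenvalue of the self-adjoint operator $t$ on $E$ is $(\lambda,\mu)$, and its eigenspace is spanned by the functional $\varphi^0_{\lambda+\mu}$ on the Cartan component. By the local theory of regular singularities, resonant or not, $|1-w|^{\hbar(\lambda,\mu)}\Psi(w)$ tends to an element of this eigenspace, and every element occurs as a limit. Therefore
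\[
c(\Psi)=\lim_{w\to1}|1-w|^{\hbar(\lambda,\mu)}\,\Psi(w)(\xi_\lambda\otimes\xi_\mu)
\]
is a nonzero linear functional on the space of solutions.

\begin{Lem}\label{cone}
Let $S\subset V_\lambda\otimes V_\mu$ be a subset containing $\xi_\lambda\otimes\xi_\mu$, and let $E_S=\{\psi\in E\mid\operatorname{Re}\psi\ge0\text{ on }S\}$. Suppose that transport along the chosen path towards $1$ maps $E_S$ into itself. If a solution $\Psi$ takes a value in the interior of $E_S$, then $c(\Psi)\ne0$.
\end{Lem}

\begin{proof}
Identify solutions with their values at the point in question. Then $\operatorname{Re}c$ is a nonzero real linear functional on $E$ which is nonnegative on $E_S$. So it is positive on the interior of $E_S$.
\end{proof}

Let $\lambda=\mu$. The complex conjugate of the $G_0$-module $V_\lambda$ has highest weight $-\Theta\lambda=\lambda$. So there is an antilinear $G_0$-equivariant bijection $x\mapsto\bar x$ of $V_\lambda$ which fixes $\xi_\lambda$. Define $\psi_0\in E$ by $\psi_0(x\otimes\bar y)=\langle x,y\rangle$, using a $\mathfrak u$-invariant inner product. Up to a scalar, $\psi_0$ is the unique $\g$-invariant functional on $\theta(V_\lambda)\otimes V_\lambda$. It is an eigenvector of $t^\theta$ for the smallest eigenvalue, which is $-C(\lambda)$. Hence there is a unique solution of the form
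\begin{equation}\label{minus}
(1+w)^{\hbar C(\lambda)}\Bigl(\psi_0+\sum_{j\ge1}\psi_j(1+w)^j\Bigr).
\end{equation}
It is holomorphic in $\hbar$ near the positive axis, since $\psi_j$ is obtained by inverting $j+\hbar(t^\theta+C(\lambda))$.

\begin{Prop}\label{pos}
Let $\hbar>0$. Then $c(\Psi)\neq0$ for each of the following solutions:
\begin{enumerate}
\item[(i)] the solution on $(0,1)$ which is holomorphic at $0$ with $\Psi(0)=\varphi^0_\lambda\otimes\varphi^0_\mu$;
\item[(ii)] for $\lambda=\mu$, the solution \eqref{minus}, continued along either arc.
\end{enumerate}
\end{Prop}

\begin{proof}
For an operator $Z$ and $s\geq0$, the operator $e^{sZ^2}$ is a Gaussian average of the operators $e^{rZ}$, $r\in\R$. By the Lie product formula, $\exp(s\sum_jZ_j^2)$ is then a limit of convex combinations of products of operators $e^{rZ_j}$. By \eqref{onE} it follows that $e^{st}$ preserves $E_S$ whenever $S$ is stable under the diagonal action of $G_0$. Similarly $e^{-sC_1^\kk}$ preserves $E_S$ whenever $S$ is stable under $K\times1$. If two semigroups preserve $E_S$, then by the product formula so does the flow of any combination of their generators with continuous nonnegative coefficients.

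For (i), take $S=\{g\xi_\lambda\otimes g'\xi_\mu\mid g,g'\in G_0\}$. The coefficients of $-C_1^\kk$ and $t$ in \eqref{interval} are positive on $(0,1)$, so transport preserves $E_S$. By \eqref{iwasawa}, $E_S$ is defined by the inequalities on the compact set $K\xi_\lambda\otimes K\xi_\mu$, on which $\Psi(0)$ equals $1$. So $\Psi(w)$ is an interior point for small $w$, and Lemma~\ref{cone} applies.

For (ii), take $S=\{x\otimes\bar x\mid x\in V_\lambda\}$. This set is stable under the diagonal action of $G_0$, and under $Z\otimes Z$ for all $Z\in\g_0$. Since
\[
-t^\theta=\sum_aX_a\otimes X_a+\sum_bY_b\otimes Y_b,
\]
the operator $-t^\theta$ preserves $E_S$, and so does $e^{-st^\theta}$ for $s\geq 0$. By \eqref{arc}, transport in the direction of decreasing $\vartheta$ preserves $E_S$. As $\psi_0(x\otimes\bar x)=\|x\|^2$, the functional $\psi_0$ is an interior point. Hence a constant multiple of $\Psi$ lies in the interior for $\vartheta$ close to $\pi$, and Lemma~\ref{cone} applies again.
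\end{proof}

\section{Proof of the main theorem}\label{s6}

The following consequence of \cite{DNTY2} is proved in the Appendix.

\begin{Prop}\label{generic}
There are a monoidal isomorphism $F\theta\cong\sigma F$ over $R$ and a natural isomorphism $H^\KZ_\F\cong H^\LK_\F\circ F$ which preserves units, products and twists.
\end{Prop}

We use $F$ and these isomorphisms as identifications. We then have two families of lattices, $H^\KZ_R(M)$ and $H^\LK_R(M)$, in the spaces of $B$-invariant functionals, and we must show that they coincide.

For $\nu\notin\Lambda^+$ the space $H^\LK_\F(\Delta(\nu))$ is zero. For $\nu\in\Lambda^+$ it is spanned by a functional $\varphi_\nu$, which by the quantum Iwasawa decomposition \cite{Le2} can be normalized by $\varphi_\nu(\xi_\nu)=1$. Define $\ell(\nu)\in\mathbb Z$ by
\[
H_R^\KZ(\Delta(\nu))=\varpi^{\ell(\nu)}R\,\varphi_\nu .
\]

For $\lambda\in P^+$ put $k_\lambda=k_{\sigma(T(\lambda))}$. This is the functional $x\otimes f\mapsto f(\mathscr Kx)$ on
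\[
T(\lambda)\otimes\sigma(T(\lambda))^*\cong T(\lambda)\otimes T(\tau\lambda).
\]
It lies in both lattices. Let $f_\lambda$ generate the extremal weight space of weight $-\Theta\lambda$ in the second factor. The form of $\mathscr K$ shows that
\begin{equation}\label{unit}
k_\lambda(\xi_\lambda\otimes f_\lambda)\in R^\times .
\end{equation}

\begin{Lem}\label{ell}
We have $\ell(\nu)=0$ for all $\nu\in\Lambda^+$.
\end{Lem}

\begin{proof}
Let $\lambda,\mu\in\Lambda^+$ and $M=\V_\lambda\boxtimes\V_\mu$. The Weyl factors of $M$ are the $\V_\nu$ with $V_\nu\subset V_\lambda\otimes V_\mu$. Among these, $-\hbar_0C(\nu)/2$ attains its minimum $d$ only at $\nu=\lambda+\mu$. So $M_d\cong V_{\lambda+\mu}\otimes R$ is the lowest component of $M$. With $z=(-1,0)$, there is therefore a morphism
\[
j\colon\V_{\lambda+\mu}\to M,\qquad j(\xi_{\lambda+\mu})=\iota_z(\xi_\lambda\otimes\xi_\mu)_d .
\]
Let $\varphi\in H^\KZ_R(M)$, and let $\Psi$ be the corresponding solution at $\hbar_0$. By \eqref{series}, the reduction of $\varphi(j\xi_{\lambda+\mu})$ is $c(\Psi)$, up to a phase depending on the path. Suppose that $c(\Psi)\ne0$. Then $\varphi j$ generates $H^\KZ_R(\V_{\lambda+\mu})$, and $j$ is primitive. So $F(j)$ is a unit multiple of the Cartan embedding $\Delta(\lambda+\mu)\to\Delta(\lambda)\otimes\Delta(\mu)$. Viewing $\varphi$ as a functional on $\Delta(\lambda)\otimes\Delta(\mu)$, we conclude that
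\begin{equation}\label{crit}
c(\Psi)\ne0\quad\Longrightarrow\quad\varphi(\xi_\lambda\otimes\xi_\mu)\in\varpi^{\ell(\lambda+\mu)}R^\times .
\end{equation}

First let $\varphi$ be the product of generators of $H^\KZ_R(\V_\lambda)$ and $H^\KZ_R(\V_\mu)$. By (S2), $\Psi$ is a nonzero multiple of the solution in Proposition~\ref{pos}(i). So \eqref{crit} gives $\ell(\lambda+\mu)=\ell(\lambda)+\ell(\mu)$.

Next let $\mu=\lambda$, and let $\varphi$ be the restriction of $k_\lambda$ to $\Delta(\lambda)\otimes\Delta(\lambda)$. It is the twist of a surjective pairing $p\colon\sigma(\Delta(\lambda))\otimes\Delta(\lambda)\to R$ of $U_R$-modules. By Lemma~\ref{exact}, $p$ is primitive in $H^\KZ_R$, and by Corollary~\ref{lattice} so is $\varphi$. By (S1), the solution attached to $p$ is $(1-w)^{\hbar C(\lambda)}$ times a power series in $1-w$ whose constant term is an invariant pairing. By (S3), the solution attached to $\varphi$ is then a multiple of \eqref{minus}, continued through a half disc. Both are primitive regular solutions, so the factor is a unit. Now Proposition~\ref{pos}(ii), \eqref{crit} and \eqref{unit} give $\ell(2\lambda)=0$. Hence $\ell(\lambda)=0$.
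\end{proof}

At a root of unity, a lattice in $H^\LK_\F$ need not be determined by its values on Weyl modules. To go further we pass to algebras.

Let $S_N$ be the image of the modified form $\dot U_R$ in $\bigoplus_{\hgt\nu\le N}\End(\Delta(\nu)\otimes\F)$. By the refined Peter--Weyl theorem \cite[Chapter 29]{Lu1}, the kernel of $S_N\to S_{N-1}$ is
\begin{equation}\label{PW}
\bigoplus_{\hgt\nu=N}\Hom_R(\nabla(\nu),\Delta(\nu)).
\end{equation}
In particular $S_N$ has a Weyl filtration. The duals $S_N^*$ form a filtration of $O$, and
\[
\gr O=\bigoplus_\nu\Delta(\nu)^*\otimes\nabla(\nu)\subset\bigoplus_\nu O(\nu),
\]
with the Cartan product on both factors.

The reduction of each of the algebras $\bigoplus_\nu\Delta(\nu)^*$ and $\bigoplus_\nu\nabla(\nu)$ embeds in the crossed product by $P$ of the graded dual of a nilpotent part of $U_q$. This dual is an iterated Ore extension, by the straightening relations for the dual PBW basis \cite[Section 4]{Ki}. Consequently the reductions of $\bigoplus_\nu\nabla(\nu)$, of $\gr O$, of $O$ and of $A$ are domains.

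Define
\[
A'=\bigcup_NH^\KZ_R(S_N)\subset A_\F .
\]
For $M\in\cW$ and large $N$, the coefficient $c_{\varphi,x}$ is the pull-back of $\varphi$ along the map $S_N\to M$, $a\mapsto ax$. So Lemma~\ref{exact} gives
\begin{equation}\label{rep}
\varphi\in H^\KZ_R(M)\quad\Longleftrightarrow\quad c_{\varphi,x}\in A'\ \text{ for all }x\in M .
\end{equation}
By Corollary~\ref{lattice}, $A'$ is a filtered subalgebra. By exactness of $H^\KZ_R$, \eqref{PW} and Lemma~\ref{ell},
\begin{equation}\label{grA}
\gr A'=\bigoplus_{\nu\in\Lambda^+}\varphi_\nu\otimes\nabla(\nu)\cong\bigoplus_{\nu\in\Lambda^+}\nabla(\nu)
\end{equation}
as algebras. Hence the reductions of $\gr A'$ and of $A'$ are domains too.

\begin{Prop}\label{equal}
We have $A=A'$.
\end{Prop}

\begin{proof}
The lattices $A$ and $A'$ define $\varpi$-adic valuations $\mathrm{val}$ and $\mathrm{val}'$ on $A_\F$. Both are additive on products, since the reductions are domains. We first find a large subspace on which they agree.

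\emph{Step 1: elements of $A\cap A'$.} Let $\lambda\in P^+$ and $\nu=\lambda-\Theta\lambda$. The matrix coefficients of $k_\lambda$ lie in $A\cap A'$. If one of them has a nonzero component in $O(\nu')$, then $\nu'\in\Lambda^+$ and $\lambda+\tau\lambda-\nu'$ is a sum of simple roots. Applying $\frac12(1-\Theta)$, we see that $\nu-\nu'$ is a nonnegative combination of the elements $\alpha_r-\Theta\alpha_r$ with $r$ white. These have positive height. So either $\nu'=\nu$ or $\hgt\nu'<\hgt\nu$.

The vector $\xi_\lambda\otimes f_\lambda$ has weight $\nu$, which does not occur in simple modules of smaller height. So by \eqref{unit} we have $\nu\in\Lambda^+$, and the matrix coefficient of $k_\lambda$ at this vector is a unit multiple of
\[
b_\nu=c_{\varphi_\nu,\xi_\nu}.
\]
Thus $b_\nu\in A\cap A'$. In particular $\varphi_\nu$ lies in $\Delta(\nu)^*$, where it is primitive. The leading term of $b_\nu$ is therefore primitive both in $\gr O$ and in $\gr A'$.

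Suppose in addition that $\lambda$ is orthogonal to the black roots, so that $\nu=\lambda+\tau\lambda$. Then the component in $O(\nu)$ of $c_{k_\lambda,x}$ is, up to a fixed unit, $c_{\varphi_\nu,\pi(x)}$, where $\pi\colon T(\lambda)\otimes T(\tau\lambda)\to\nabla(\nu)$ is the Cartan projection. This projection is onto. So for every $\nu\in\Lambda_0^+$ there are elements $b_{\nu,j}\in A\cap A'$ with leading terms $\varphi_\nu\otimes x_j$, where $(x_j)_j$ is a basis of $\nabla(\nu)$.

\emph{Step 2: counting.} The weights $\lambda-\Theta\lambda$ with $\lambda\in P^+$ form a monoid which generates $\Lambda$. So we can choose representatives $\nu_1,\dots,\nu_m$ of the finite group $\Lambda/\Lambda_0$ among them. Let $Z\subset A_\F$ be the span of the products
\[
b_{\nu_i}b_{\nu,j}\qquad(1\le i\le m,\ \nu\in\Lambda_0^+,\ 1\le j\le\dim V_\nu).
\]
The weights $\nu_i+\nu$ are pairwise distinct, and the reductions of $\gr O$ and $\gr A'$ are domains. Hence these products are linearly independent both in $A/\varpi A$ and in $A'/\varpi A'$. It follows that $\mathrm{val}=\mathrm{val}'$ on $Z$.

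Let $A_{\le N}$ be the part of $A_\F$ of height at most $N$, and put $Z_{\le N}=Z\cap A_{\le N}$. The dimension of $A_{\le N}$ is the sum of the polynomial $\dim V_\nu$ over the points of $\Lambda$ in the $N$-th dilate of a fixed simplex. So it is asymptotic to $\gamma N^D$ for some $\gamma,D>0$. The same sum over $\Lambda_0$ is asymptotic to $\gamma N^D/m$. Therefore $\dim Z_{\le N}$ is also asymptotic to $\gamma N^D$.

Now let $0\ne y\in A_{\le e}$. For large $N$, the subspaces $yZ_{\le N}$ and $Z_{\le N+e}$ of $A_{\le N+e}$ both have more than half its dimension. So $yb=b'$ for some nonzero $b,b'\in Z$, and
\[
\mathrm{val}(y)=\mathrm{val}(b')-\mathrm{val}(b)=\mathrm{val}'(b')-\mathrm{val}'(b)=\mathrm{val}'(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{equal} and \eqref{rep}, $H^\KZ_R(M)=H^\LK_R(M)$ for all $M\in\cW$. Taking $M$ tilting and using Lemma~\ref{recon}, we obtain the equivalence of the specializations. Taking $M$ projective and reducing, we obtain $H^\KZ\cong H^\LK\circ F$ on the projective objects of $\cO$, compatibly with products and twists. This isomorphism extends to all of $\cO$ by projective presentations, and it preserves the unit.
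\end{proof}

\appendix

\section{Proof of Proposition~\ref{generic}}

\subsection{The formal theorem}
We use \cite[Theorem C of the introduction]{DNTY2} in the following form. Over $\C[[\hbar]]$, identify the two tensor categories by a Drinfeld equivalence $F_0$. Then the twist-braided module category generated by the counit of $B$ is equivalent to one defined by cyclotomic KZ-equations, with the counit corresponding to the trivial representation. In the non-Hermitian case these are the equations used above. In the Hermitian case they contain an additional term $(s+\mu)Z$, where $Z$ spans the centre of $\kk$. The real number $s$ and the power series $\mu$, which has no constant term, are uniquely determined by $B$.

For the no-parameter coideal we have $s=\mu=0$. To see this, let $p$ be the distinguished vertex \cite[Appendix C]{DNTY1}, and let $a$ be the Hopf algebra automorphism which changes the signs of $E_p$ and $F_p$. In S-type, $a$ preserves $B$ and changes the sign of the generator $B_p$. In C-type, one of $\tau$ and $\tau a$ preserves $B$, and it inverts $K_pK_{\tau(p)}^{-1}$. By the description of the characters in \cite[Appendix C]{DNTY1}, the classical limit of this automorphism sends $Z$ to $-Z$ in both cases. Transport of structure and the uniqueness of $(s,\mu)$ give $(s,\mu)=(-s,-\mu)$.

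Thus the proposition holds with $\C((\hbar))$ in place of both $R$ and $\F$, and with $F_0$ in place of $F$.

\subsection{Change of field}
All the generic categories involved are defined over the field $\mathbb M$ of meromorphic functions of $\hbar$. Choose an algebraically closed extension $\mathbb E$ of $\mathbb M$, of the cardinality of the continuum, which contains both $\C((\hbar))$ and $\F$ as extensions of $\mathbb M$.

By \cite{NT}, for a complex parameter which is not a root of unity, a braided autoequivalence of the representation category of the quantum group that fixes the simple objects is monoidally isomorphic to the identity. Since $\mathbb E$ is isomorphic to $\C$ as an abstract field, we get $F_0\cong F$ over $\mathbb E$. So both isomorphisms of the proposition exist over $\mathbb E$, and it remains to descend them.

\subsection{Descent}
The $U_R$-modules $F\theta(\V_\lambda)$ and $\sigma F(\V_\lambda)$ are isomorphic Weyl modules. Relative to a fixed isomorphism between them, the monoidal isomorphism $F\theta\cong\sigma F$ is a scalar $\gamma_\lambda\in\mathbb E^\times$. Both functors are monoidal equivalences over $R$. Applying naturality to a primitive morphism $\V_\nu\to\V_\lambda\boxtimes\V_\mu$, we get
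\[
\gamma_\lambda\gamma_\mu/\gamma_\nu\in R^\times\qquad\text{whenever }V_\nu\subset V_\lambda\otimes V_\mu .
\]
Hence $\lambda\mapsto\gamma_\lambda$ induces a homomorphism from the finite group $P/Q$ to $\mathbb E^\times/R^\times$. The latter group is torsion free, because $R^\times$ is divisible and contains all roots of unity. So $\gamma_\lambda\in R^\times$ for all $\lambda$. The isomorphism and its inverse are therefore defined over $R$ on products of Weyl modules. They are then defined over $R$ on quotients of sums of such products, that is, on all of $\cW$.

Finally, the map $gG^\theta\mapsto g\theta(g)^{-1}$ is a closed embedding of $G/G^\theta$ in $G$, see \cite{Ri}. So every $G$-map $V\to\C[G/G^\theta]$ lifts to $\C[G]$, with $G$ acting by twisted conjugation. This says that at $\hbar=0$ the $\kk$-invariant functionals on $V$ are spanned by the elements $k_W\circ f$, for $\g$-modules $W$ and $\g$-maps $f\colon V\to\theta(W)\otimes W^*$. These elements are meromorphic in $\hbar$ and regular at $0$, so they also span $H^\KZ_\F(V)$.

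The isomorphism over $\mathbb E$ is natural and preserves units and twists. Hence it sends $k_W\circ f$ to $k_{F(W)}\circ F(f)$, which is defined over $\F$. So it maps $H^\KZ_\F(V)$ into $H^\LK_\F(F(V))$, and it is onto because the dimensions agree.\qed

\end{document}
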